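\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsthm, amsmath, amsfonts, cite, enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Vertex-minor-closed classes have bounded cop number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every proper vertex-minor-closed class of graphs has bounded cop number, and we determine which pivot-minor-closed classes do.
\end{abstract}

\section{Introduction}

The \emph{cop number} $c(G)$ of a connected graph $G$ is the least number of cops that can catch a robber on $G$ (the rules of the game and the other definitions are in Section~2). A class of graphs has \emph{bounded cop number} if $c(G)$ is bounded over its connected members. In 1986 Andreae~\cite{andreae} showed that every proper minor-closed class has bounded cop number. We prove the analogue for vertex-minors.

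\begin{theorem}\label{main}
Every proper vertex-minor-closed class of graphs has bounded cop number.
\end{theorem}

Andreae's theorem generalises the result of Aigner and Fromme~\cite{af} that three cops suffice on planar graphs; see~\cite{kmt} for recent refinements. Other containment relations behave differently. Excluding a topological minor need not bound the cop number~\cite{andreae}, and Joret, Kami\'nski and Theis~\cite{jkt} showed that excluding an induced subgraph $H$ bounds it only when $H$ is a disjoint union of paths.

Two important cases of Theorem~\ref{main} were known. Gaven\v{c}iak, Gordinowicz, Jel\'inek, Klav\'ik and Kratochv\'il~\cite{ggjkk} proved that two cops suffice on circle graphs. Classes of bounded clique-width, or equivalently of bounded rank-width~\cite{os}, also have bounded cop number~\cite{fgkns}. By the grid theorem of Geelen, Kwon, McCarty and Wollan~\cite{grid}, this covers every class that excludes a circle graph as a vertex-minor. For an arbitrary excluded vertex-minor, the best earlier bound that we know of is $O(\sqrt{N\log N})$ for graphs on $N$ vertices. It follows from a theorem of Filtser, Karol, Le and Lehner~\cite{fkll} on excluded induced minors. We have not seen the general question stated in print.

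Theorem~\ref{main} does not extend to all proper pivot-minor-closed classes. Let $K_n^1$ be the graph obtained from $K_n$ by subdividing every edge once. These graphs have connected induced subgraphs of arbitrarily large cop number, and all their pivot-minors are bipartite. We show that they are the only obstruction.

\begin{theorem}\label{pivot}
A pivot-minor-closed class of graphs has bounded cop number if and only if it does not contain $K_n^1$ for some $n$.
\end{theorem}

This implies Theorem~\ref{main}. It also contains Andreae's theorem. Indeed if $n\ge 4$ and $G$ has no $K_n$ minor, then the 1-subdivision of $G$ has no $K_n^1$ pivot-minor (see Section~2), and its cop number is at least $c(G)$~\cite{bi}. Our bounds come from Ramsey's theorem, so in this case they are much weaker than Andreae's.

Our cops follow a strategy modelled on Andreae's, in the form used by Abraham, Gavoille, Gupta, Neiman and Talwar~\cite{aggnt}, except that they guard neighbourhoods of shortest paths. If the strategy fails, then we obtain something close to an induced minor model of a large subdivided complete bipartite graph, but with many unwanted edges. Davies~\cite{davies} showed how to pivot away edges of this kind when the branch sets are single vertices. Our branch sets are arbitrary connected sets, and the following theorem lets us control the unwanted edges that enter them.

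\begin{theorem}\label{twins}
For every $n$ there exist $a$ and $b$ with the following property. Let $G$ be a graph with a stable set $Y$ of size $a$, and with $b$ pairwise disjoint and anti-complete connected sets that are disjoint from $Y$. Suppose that for each of these sets $D$, the sets $N(y)\cap D$ with $y\in Y$ are pairwise distinct. Then $G$ has $K_n^1$ as a pivot-minor.
\end{theorem}

The pivots are essential to our argument. We do not determine whether every proper induced-minor-closed class has bounded cop number.

\section{Preliminaries}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. For a set $S$ of vertices, $N(S)$ is the set of vertices outside $S$ with a neighbour in $S$, and $N[S]=S\cup N(S)$. We call $S$ \emph{connected} if it is non-empty and $G[S]$ is connected. Two sets are \emph{anti-complete} if there is no edge between them. We write $G^k$ for the graph obtained by subdividing every edge of $G$ exactly $k$ times, and $L(G)$ for the line graph of $G$. An \emph{induced minor model} of $H$ in $G$ is a family of disjoint connected sets, one for each vertex of $H$, such that two of them are joined by an edge exactly when the corresponding vertices are adjacent.

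In the game of Cops and Robber, the cops choose their starting vertices and then the robber chooses his. The two sides then alternate turns, with full information. On a side's turn each of its pieces either stays put or moves along an edge. The robber is \emph{caught} when a cop occupies his vertex.

\emph{Local complementation} at a vertex $v$ complements the subgraph induced on $N(v)$, and the result is denoted $G*v$. \emph{Pivoting} an edge $uv$ produces $G*u*v*u$. The \emph{vertex-minors} of $G$ are the graphs obtainable by local complementations and vertex deletions. Its \emph{pivot-minors} are those obtainable by pivots and vertex deletions. We consider both up to isomorphism. The following observation appears in~\cite{davies}.

\begin{lemma}\label{universal}
Every $n$-vertex graph $H$ is a vertex-minor of $K_n^1$.
\end{lemma}

\begin{proof}
Locally complement at the subdividing vertices that correspond to edges of $H$, and then delete all subdividing vertices.
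\end{proof}

All matrices and vectors are over $\mathrm{GF}(2)$. We write $A$ for the adjacency matrix of $G$, we write $A[X,Y]$ for its submatrix with rows $X$ and columns $Y$, and we let $A[X]=A[X,X]$. We use the standard matrix description of pivoting (see~\cite{bouchet,ko}).

\begin{lemma}\label{schur}
Let $X\subseteq V(G)$ be such that $A[X]$ is invertible, and let $Y=V(G)-X$. Then a sequence of pivots turns $G$ into the graph with adjacency matrix
\[
\begin{pmatrix}
A[X]^{-1} & A[X]^{-1}A[X,Y]\\
A[Y,X]A[X]^{-1} & A[Y]+A[Y,X]A[X]^{-1}A[X,Y]
\end{pmatrix}.
\]
\end{lemma}

We \emph{eliminate} $X$ by performing these pivots and then deleting $X$.

Let $G$ be a bipartite graph with parts $B$ and $B'$. It is a \emph{fundamental graph} of the binary matroid represented by $(\,I\;\;A[B,B']\,)$, and its pivot-minors are exactly the fundamental graphs of the minors of this matroid (see~\cite{oum}). For any graph $F$, the graph $F^1$ is a fundamental graph of the cycle matroid of $F$ with a dominating vertex added. In particular $K_n^1$ is a fundamental graph of $M(K_{n+1})$. This gives the following.

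\begin{lemma}\label{matroid}
A bipartite graph $G$ with parts $B$ and $B'$ has $K_n^1$ as a pivot-minor if the columns of $A[B,B']$ represent a matroid with an $M(K_{n+1})$ minor. Also $F^1$ has $K_n^1$ as a pivot-minor if $F$ has a $K_n$ minor.
\end{lemma}

The converse of the second statement holds for $n\ge4$, as claimed in the introduction. This is because a connected bipartite graph determines its matroid up to duality, and the dual of $M(K_{n+1})$ is not graphic.

Two tuples of integers have the same \emph{order type} if corresponding pairs of entries compare in the same way. A function of tuples is \emph{homogeneous} on a set $I$ if, on tuples with entries in $I$, its value depends only on the order type. We use Ramsey's theorem in the following form. Given a bounded number of functions with bounded arity and boundedly many values, every sufficiently large set of integers has a subset of any prescribed size on which all of them are homogeneous.

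We now define the structure that links the game to pivot-minors. An \emph{$s$-array} in a graph consists of pairwise disjoint and anti-complete connected sets $L_1,\dots,L_s,R_1,\dots,R_s$, called \emph{cores}, and vertices $p_{ij},q_{ij}$ for $i,j\in[s]$ that lie outside the cores, such that
\begin{enumerate}[label=(A\arabic*)]
\item either $p_{ij}=q_{ij}$ for all $i,j$, or $p_{ij}$ is adjacent to $q_{ij}$ for all $i,j$,
\item the \emph{links} $\{p_{ij},q_{ij}\}$ are pairwise disjoint and anti-complete,
\item $q_{ij}$ has a neighbour in $L_i$, and has none in $L_h$ for $h>i$, and
\item $p_{ij}$ has a neighbour in $R_j$, and has none in $R_h$ for $h>j$.
\end{enumerate}
We call $i$ the \emph{left index} and $j$ the \emph{right index} of the link $\{p_{ij},q_{ij}\}$. The array is \emph{clean} if each such link is anti-complete to all cores other than $L_i$ and $R_j$. So a clean $s$-array is an induced minor model of $K_{s,s}^1$.

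In Section~3 we find a large array in every connected graph of large cop number. Section~4 proves Theorem~\ref{twins}, which we use in Section~5 to make an array clean. In Section~6 we obtain $K_n^1$ from a clean array, and in Section~7 we put these steps together. The game plays no part in Sections~4--6.

\section{Cops and large arrays}

In this section we give a strategy for the cops that can only fail on graphs with a large array.

A team of cops \emph{guards} a set $Z$ if they catch the robber on their next turn whenever he ends a turn in $Z$. A cop standing on $p$ guards $N[p]$. The next lemma is due to Chiniforooshan~\cite{chin}, and it was applied to string graphs in~\cite{ggjkk}. We include the proof since it matters which vertices are guarded.

\begin{lemma}\label{guard}
Let $T$ be a connected set in a connected graph $G$, and let $Q$ be a shortest path in $G[T]$. Then, as long as the robber stays in $T$, five cops can guard $N[V(Q)]\cap T$ from some turn onwards.
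\end{lemma}

\begin{proof}
Let $Q=v_0\dots v_\ell$, and let $v_k=v_0$ for $k<0$ and $v_k=v_\ell$ for $k>\ell$. For $r\in T$, let $d(r)$ be the distance from $v_0$ to $r$ in $G[T]$, and let $\sigma(r)=\min\{d(r),\ell\}$. When the robber is at $r$, the five cops have the targets $v_{\sigma(r)-2},\dots,v_{\sigma(r)+2}$. Each target moves at most one step along $Q$ per turn. So each cop can walk to $v_0$, walk along $Q$ until he meets his target, and then stay with it.

Suppose that the robber later moves from $r$ to a vertex of $N[v_k]\cap T$, where $0\le k\le \ell$. Then $|d(r)-k|\le2$, and so $|\sigma(r)-k|\le 2$. Hence there is a cop on $v_k$, and he catches the robber.
\end{proof}

Vertices outside $T$ may have neighbours on $Q$ without being guarded. Such vertices are the source of the unwanted edges in an array.

\begin{lemma}\label{posts}
Let $G$ be a connected graph with $c(G)>6m^2$. Then there are pairwise disjoint sets $C_1,\dots,C_m,P_1,\dots,P_m$ of vertices, and distinct vertices $p_{ij}\in P_j$ for $1\le i<j\le m$, such that
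\begin{enumerate}[label=\textup{(\roman*)}]
\item the sets $C_1,\dots,C_m$ are connected and pairwise anti-complete,
\item each $P_j$ is stable, and each of its vertices has a neighbour in $C_j$ and has none in $C_h$ for $h>j$,
\item for $i<j$, no vertex of $P_j$ other than $p_{ij}$ has a neighbour in $P_i$, and
\item if $p_{ij}$ has no neighbour in $P_i$, then it has a neighbour in $C_i$ and has none in $C_h$ for $h<i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cops maintain a connected set $T$ containing the robber, called the \emph{territory}, and a list of active \emph{posts}. A post $i$ consists of the territory $T_i$ at the time of its creation, a connected set $C_i\subseteq T_i$, and a set $P_i\subseteq N(T_i)$. Its \emph{zone} is
\[
Z_i=(N[C_i]\cap T_i)\cup N[P_i].
\]
Every territory after the creation of post $i$ will be contained in $T_i-Z_i$. The cops ensure that the zones of the active posts are guarded and cover $N(T)$, so that the robber cannot leave $T$. Initially $T=V(G)$ and there are no posts.

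A new post is created as follows. Start with $P=\emptyset$, and consider the active posts one at a time. When considering post $i$, look for a vertex of $N(T)\cap Z_i$ that lies neither in $N[P]$ nor in the zone of any other post that is currently active. If there is one, then add it to $P$ and call it the \emph{gate for $i$}. Otherwise declare post $i$ inactive. Throughout this process $N(T)$ is covered by $N[P]$ and the zones of the active posts.

Next choose $r\in T$. For each $p\in P$, choose a shortest path in $G[T]$ from $r$ to a neighbour of $p$. Let $C$ consist of $r$ and the vertices of these paths. The new post is $(T,C,P)$; let $Z$ be its zone. We send one cop to each vertex of $P$, and five cops to each path as in Lemma~\ref{guard} (or one cop to $r$ if $P=\emptyset$). After finitely many turns they guard $Z$. Only then do we release the cops of the posts that were just declared inactive.

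After his next turn the robber is either about to be caught or lies in a component of $G[T-Z]$. The vertex set $T'$ of this component is the new territory. As $N(T')\subseteq N(T)\cup Z$, the zones of the active posts cover $N(T')$. As $T'\subseteq T_i$ for every post $i$, Lemma~\ref{guard} continues to apply to each of them.

The territory shrinks whenever a post is created. Suppose that there are never $m$ active posts at the end of such a step. Then each post uses at most $6m$ cops, and at most $m$ posts are guarded at any time. So $6m^2$ cops catch the robber, a contradiction. Hence in some play of the game there are $m$ active posts. Number them $1,\dots,m$ in order of creation. For $i<j$, post $i$ remained active throughout the creation of post $j$, so $P_j$ contains a gate $p_{ij}$ for $i$.

For $i<j$ we have $T_j\subseteq T_i-Z_i$, so $T_j$ is disjoint from and anti-complete to $C_i\cup P_i$. Also $C_j\subseteq T_j$, while each vertex of $P_j$ lies outside $T_j$ and has a neighbour in $C_j$. It follows that the sets are pairwise disjoint. Since each gate was chosen outside the closed neighbourhood of the earlier gates of its post, the vertices $p_{ij}$ are distinct, and we obtain (i) and (ii). A vertex of $P_j$ other than $p_{ij}$ was chosen outside $Z_i$, which gives (iii). Finally $p_{ij}\in Z_i$. So if $p_{ij}$ has no neighbour in $P_i$, then it lies in $N(C_i)\cap T_i$, and (iv) follows.
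\end{proof}

It remains to extract an array from these sets.

\begin{lemma}\label{array}
For every $s$ there exists $k$ such that every connected graph $G$ with $c(G)>k$ contains an $s$-array.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{posts} with $m$ sufficiently large. Whenever $p_{ij}$ has a neighbour in $P_i$, choose one and call it $q_{ij}$. By Ramsey's theorem there is a set of $2s+2$ indices on which the truth values of the following statements are homogeneous:
\[
q_{ij}\text{ is defined},\qquad q_{ij}=p_{hi},\qquad q_{ij}\text{ is adjacent to }p_{ij'}.
\]
List these indices in increasing order as $I,j^-,J,j^+$, where $|I|=|J|=s$. We use $I$ and $J$ as the left and right indices, and we let $R_j=C_j$ for $j\in J$. By (ii) and (iii), the vertices $p_{ij}$ with $i\in I$ and $j\in J$ form a stable set and satisfy (A4). Moreover $p_{ij}$ has no neighbour in $P_h$ for $h\in I-\{i\}$.

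Suppose first that the vertices $q_{ij}$ are not defined on our indices. Let $L_i=C_i$, use the links $\{p_{ij}\}$, and reverse the order of $I$. By (iv) this is an $s$-array.

So we may assume that they are all defined. We cannot have $q_{ij}=p_{hi}$ for two values of $h$, so by homogeneity this never happens on our indices. Hence by (iii), two vertices $q_{ij}$ and $q_{i'j'}$ with distinct $i,i'\in I$ are non-adjacent.

If $q_{ij}$ is adjacent to $p_{ij'}$ whenever $j<j'$, then let $L_i=\{q_{ij^-}\}$. Otherwise, if this holds whenever $j>j'$, then let $L_i=\{q_{ij^+}\}$. In either case the links $\{p_{ij}\}$ give an $s$-array.

In the remaining case $q_{ij}$ is adjacent to $p_{ij'}$ only when $j=j'$. Then the sets $\{p_{ij},q_{ij}\}$ with $i\in I$ and $j\in J$ are pairwise disjoint and anti-complete. By (ii), they form an $s$-array with $L_i=C_i$.
\end{proof}

\section{Pivot-minors and distinct neighbourhoods}

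In this section we prove Theorem~\ref{twins}. Each connected set will be used for just one induced path, so we first record the effect of eliminating a path.

\begin{lemma}\label{path}
Let $V(G)$ consist of a set $Y$ and a disjoint induced path $v_1\dots v_\ell$, and let $r_k$ be the column vector $A[Y,\{v_k\}]$. The first $2\lfloor \ell/2\rfloor$ vertices of the path can be eliminated, and doing so adds the matrix
\[
\Omega=\sum_{\substack{1\le k<k'\le \ell\\ k\text{ odd},\ k'\text{ even}}}\left(r_kr_{k'}^{\mathsf T}+r_{k'}r_k^{\mathsf T}\right)
\]
to $A[Y]$. If $\ell$ is odd, then the neighbourhood of the surviving vertex $v_\ell$ is given by the vector $\rho=r_1+r_3+\dots+r_\ell$.
\end{lemma}

\begin{proof}
The adjacency matrix of a path with an even number of vertices is invertible. The $(k,k')$ entry of its inverse is 1 exactly when the smaller of $k,k'$ is odd and the larger is even. Now apply Lemma~\ref{schur}.
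\end{proof}

If several pairwise disjoint and anti-complete paths are treated in this way, then their matrices $\Omega$ are added together. The surviving vertices keep their own vectors $\rho$ and remain pairwise non-adjacent.

\begin{proof}[Proof of Theorem~\ref{twins}]
Choose $a$ sufficiently large in terms of $n$, and then $b$ sufficiently large in terms of $a$. Identify $Y$ with $[a]$. For a pair $W\subseteq Y$, let $d_W$ be its indicator vector, and say that a vertex \emph{splits} $W$ if it is adjacent to exactly one vertex of $W$. By assumption each of the $b$ connected sets contains a vertex that splits $W$.

Let $\tau=(W,W')$, where $W$ and $W'$ are pairs with $\max W<\min W'$. We view $\tau$ as an increasing quadruple. In each of the connected sets, choose a shortest path $v_1\dots v_\ell$ such that $v_1$ splits $W$ and $v_\ell$ splits $W'$. This path is induced, only $v_1$ splits $W$, and only $v_\ell$ splits $W'$. Let $\Omega_\tau$ and $\rho_\tau$ be as in Lemma~\ref{path}, with $\rho_\tau=0$ if $\ell$ is even. Then
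\begin{equation}\label{split}
d_W^{\mathsf T}\Omega_\tau d_{W'}=1\ \text{ if $\ell$ is even},\qquad
d_W^{\mathsf T}\rho_\tau=d_{W'}^{\mathsf T}\rho_\tau=1\ \text{ if $\ell$ is odd}.
\end{equation}

By the pigeonhole principle, there are $4n^4$ of the connected sets that agree, for every $\tau$, on the parity of $\ell$, on $\Omega_\tau$ and on $\rho_\tau$. We use only these sets. By Ramsey's theorem we may pass to $8n^2$ vertices of $Y$ on which the parity of $\ell$ and the functions $(\tau,y,y')\mapsto\Omega_\tau(y,y')$ and $(\tau,y)\mapsto\rho_\tau(y)$ are homogeneous. In particular all of our paths now have the same parity.

Suppose first that $\ell$ is even. Divide $Y$ into $2n^2$ \emph{windows} of four consecutive vertices, each consisting of a lower pair and an upper pair. Call the first $n^2$ windows \emph{early} and the others \emph{late}. For an early window $U$ and a late window $U'$, let $\Theta_{UU'}$ be the sum of the four matrices $\Omega_{(W,W')}$ where $W$ is the lower or upper pair of $U$, and $W'$ is the lower or upper pair of $U'$.

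If neither $y$ nor $y'$ lies in $U$, then exchanging the two pairs of $U$ does not change the order type of $(\tau,y,y')$. So the terms cancel in pairs and $\Theta_{UU'}(y,y')=0$. The same holds for $U'$. Thus $\Theta_{UU'}$ has non-zero entries only between $U$ and $U'$.

Now let $W$ and $W'$ be the lower pairs of $U$ and $U'$. If $\tau$ uses the upper pair of $U$, then by homogeneity $\Omega_\tau(y,y')$ takes the same value for both $y\in W$, for each fixed $y'\in W'$. So $d_W^{\mathsf T}\Omega_\tau d_{W'}=0$, and likewise if $\tau$ uses the upper pair of $U'$. By \eqref{split} it follows that $d_W^{\mathsf T}\Theta_{UU'}d_{W'}=1$. Hence there are $\alpha,\beta\in[2]$ such that $\Theta_{UU'}$ has a 1 between the $\alpha$th vertex of $U$ and the $\beta$th vertex of $U'$. By homogeneity the same $\alpha$ and $\beta$ work for all $U$ and $U'$.

Keep only the $\alpha$th vertex of each early window and the $\beta$th vertex of each late window. On these vertices $\Theta_{UU'}$ is the adjacency matrix of a single edge. Since $Y$ is stable, we can create any bipartite graph between the early and late vertices by eliminating four paths for each edge, each path in its own connected set. In particular we can create $K_n^1$.

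Suppose instead that $\ell$ is odd. Keep $4n$ vertices of $Y$, and divide them in order into pairs $W_1,\dots,W_n,W_1',\dots,W_n'$. For each $i,j\in[n]$, take the paths for $\tau=(W_i,W_j')$ in two of the connected sets, using different sets for different $\tau$. Apply Lemma~\ref{path} to all of these paths, and keep one of the two surviving vertices for each $\tau$. The two copies of each $\Omega_\tau$ cancel. So we obtain a bipartite graph whose adjacency matrix between $Y$ and the surviving vertices has the columns $\rho_{(W_i,W_j')}$.

By homogeneity $\rho_{(W_i,W_j')}=x_i+x_j'$, where $x_i$ is supported on the first $2n$ vertices of $Y$ and does not depend on $j$, and $x_j'$ is supported on the last $2n$ vertices and does not depend on $i$. We have $d_{W_i}^{\mathsf T}x_i=1$ by \eqref{split}, and $d_{W_h}^{\mathsf T}x_i=0$ for $h\ne i$ by homogeneity. The corresponding statements hold for the $x_j'$. So $x_1,\dots,x_n,x_1',\dots,x_n'$ are linearly independent, and the vectors $x_i+x_j'$ represent the cycle matroid of $K_{n,n}$. As $K_{n,n}$ has a $K_{n+1}$ minor, Lemma~\ref{matroid} completes the proof.
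\end{proof}

\section{Cleaning arrays}

In this section we remove the unwanted edges of an array. Theorem~\ref{twins} shows that they follow a very simple pattern, and this pattern can be cancelled by eliminating a set of spare vertices. The result extends Davies' lemma on interfered subdivisions of complete bipartite graphs~\cite[Lemma~2.2]{davies} from single vertices to connected cores.

\begin{lemma}\label{clean}
For all $n$ and $s$ there exists $s'$ such that every graph with an $s'$-array has a pivot-minor that either is $K_n^1$ or contains a clean $s$-array.
\end{lemma}

\begin{proof}
Let $G$ contain an $s'$-array with $s'$ sufficiently large, and suppose that $G$ has no $K_n^1$ pivot-minor. Let $a$ and $b$ be as in Theorem~\ref{twins}. Below, the letter $x$ stands for either $p$ or $q$.

By Ramsey's theorem there is a large set of indices on which the truth values of
\[
N(x_{ij})\cap L_h=N(x_{i'j'})\cap L_h\quad\text{and}\quad N(x_{ij})\cap R_h=N(x_{i'j'})\cap R_h
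\]
are homogeneous, for both choices of $x$. We keep its lower half $I$ as the left indices and its upper half $J$ as the right indices.

We claim that for $h,i\in I$ with $h\ne i$ and for $j\in J$, the set $N(x_{ij})\cap L_h$ depends only on $x$, on $h$, and on whether $i<h$ or $i>h$. Suppose not. Then there is a counterexample in which the two links differ in just one of their indices. Let this index range over $a$ values, let $h$ range over $b$ values, and fix the other index, keeping the position of $h$ relative to the left index as in the counterexample. By homogeneity we get $a$ vertices with pairwise distinct neighbourhoods in each of $b$ cores. These vertices form a stable set by (A2), contradicting Theorem~\ref{twins}. This proves the claim. In the same way, for $j\ne h$ the set $N(x_{ij})\cap R_h$ depends only on $x$, on $h$, and on whether $j<h$ or $j>h$.

Let $h\in I$ be neither the least nor the greatest element of $I$. The \emph{type} of a vertex $u\in L_h$ records whether $u$ is adjacent to $p_{ij}$ and to $q_{ij}$ when $i<h$, and whether it is adjacent to them when $i>h$. There are 16 possible types. Define types in the cores $R_h$ similarly. By the pigeonhole principle we may shrink $I$ and $J$ to size $19s$ so that all left cores contain the same set of types, and so do all right cores.

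Divide each of $I$ and $J$ into $s$ \emph{blocks} of 19 consecutive indices, and \emph{select} the third index of each block. The selected indices give an $s$-array. Let $Y_1$ be the union of its links and $U_1$ the union of its cores. We now choose the spare vertices.
\begin{itemize}
\item For selected $i$ and $j$, let $p_{ij}^0=p_{i'j'}$, where $i'$ and $j'$ are the first indices of their blocks. If $q_{ij}\ne p_{ij}$, then let $q_{ij}^0=q_{i''j''}$, where $i''$ and $j''$ are the second indices of these blocks. This defines $y^0$ for every $y\in Y_1$. Let $Y_0=\{y^0:y\in Y_1\}$.
\item In each block, choose one vertex of each type that occurs, taking these vertices from distinct cores among the last 16 of the block. Let $U_0$ be the set of all chosen vertices. For $u\in U_1$, let $u^0\in U_0$ be the vertex with the same block and type as $u$.
\end{itemize}
Then $Y_0$ is stable and anti-complete to $Y_1$, and $U_0$ is stable and anti-complete to $U_1$. Within each block, the indices used for $Y_0$ come before the selected index, which comes before the indices used for $U_0$. So for $y\in Y_1$ and $u\in U_1$ we have
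\begin{equation}\label{copies}
A[\{y\},U_0]=A[\{y^0\},U_0]\quad\text{and}\quad A[Y_0,\{u\}]=A[Y_0,\{u^0\}].
\end{equation}

Choose $Y_*\subseteq Y_0$ and $U_*\subseteq U_0$ so that $M=A[Y_*,U_*]$ is invertible and has the same rank as $A[Y_0,U_0]$. Let $X=Y_*\cup U_*$. Then
\[
A[X]=\begin{pmatrix}0&M\\M^{\mathsf T}&0\end{pmatrix}
\]
is invertible, and its inverse also has zero diagonal blocks. So eliminating $X$ changes neither $G[Y_1]$ nor $G[U_1]$. By \eqref{copies}, the entry of $A$ between $y\in Y_1$ and $u\in U_1$ changes by
\[
A[\{y^0\},U_*]\,M^{-1}A[Y_*,\{u^0\}]=A(y^0,u^0).
\]
The equality holds because $M$ has the same rank as $A[Y_0,U_0]$.

Let $y\in\{p_{ij},q_{ij}\}$. If $u$ lies in a selected core other than $L_i$ and $R_j$, then $A(y^0,u^0)=A(y,u)$, since $u$ and $u^0$ have the same type and the relevant blocks are distinct. So $y$ and $u$ are now non-adjacent. If $y=q_{ij}$ and $u\in L_i$, then $A(y^0,u^0)=0$ by (A3), so $q_{ij}$ keeps its neighbours in $L_i$. Likewise $p_{ij}$ keeps its neighbours in $R_j$ by (A4). Hence the selected $s$-array has become clean.
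\end{proof}

\section{Pivot-minors and clean arrays}

In this section we show that a large clean array has $K_n^1$ as a pivot-minor. Inside the array we shall find either a subdivision or a line graph, and we deal with line graphs first. The next lemma is closely related to Oum's description of the pivot-minors of line graphs~\cite{oumline}. We give a direct proof.

\begin{lemma}\label{line}
Let $H$ be a graph with a $K_{n+2}$ minor, and let $F$ be a subdivision of $H^1$. Then $L(F)$ has $K_n^1$ as a pivot-minor.
\end{lemma}

\begin{proof}
From $n+1$ branch sets of the minor we obtain disjoint trees $T_0,\dots,T_n$ in $F$ that are pairwise joined by an edge. Each tree has its own spare neighbour, namely the first subdividing vertex on a path towards the last branch set. By adding these where necessary, we may assume that $T_0$ has odd order and $T_1,\dots,T_n$ have even order. For $1\le i\le n$ choose an edge $g_i$ between $T_0$ and $T_i$, and for $1\le i<j\le n$ choose an edge $f_{ij}$ between $T_i$ and $T_j$. We may assume that $F$ consists of just the trees and these edges.

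Let $X$ consist of the edges of the trees and $g_1,\dots,g_n$, so that $X$ is a spanning tree of $F$. For a set $z$ of edges, let $\partial z$ be the indicator vector of the vertices that meet an odd number of edges of $z$. The adjacency matrix of $L(F)$ is given by $A(e,e')=(\partial e)^{\mathsf T}\partial e'$. The vectors $\partial e$ with $e\in X$ are a basis of the space of even weight vectors. Since $F$ has odd order, the dot product is non-degenerate on this space. So $A[X]$ is invertible, and we may apply Lemma~\ref{schur}.

As $T_i$ has even order for $i\ge1$, there is a set $z_i\subseteq E(T_i)$ such that $\partial z_i$ is the indicator vector of $V(T_i)$. The only $e\in X$ with $(\partial e)^{\mathsf T}\partial z_i=1$ is $g_i$. So $z_i$ is the column of $A[X]^{-1}$ indexed by $g_i$. Hence $g_1,\dots,g_n$ are pairwise non-adjacent after pivoting.

Let $c_{ij}\subseteq X$ be the path between the ends of $f_{ij}$, so that $\partial c_{ij}=\partial f_{ij}$. Then $A[X]^{-1}A[X,\{f_{ij}\}]=c_{ij}$. So after pivoting, $f_{ij}$ is adjacent to $g_i$ and $g_j$ and to no other $g_h$. Finally the new entry between $f_{ij}$ and $f_{kl}$ is $(\partial f_{ij})^{\mathsf T}(\partial f_{kl}+\partial c_{kl})=0$. Thus the vertices $g_i$ and $f_{ij}$ induce $K_n^1$.
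\end{proof}

A \emph{tripod} is either a subdivision of $K_{1,3}$, or a triangle with a path of length at least one attached at each vertex. Its three \emph{legs} are the paths from its centre or triangle to its leaves. The following fact is folklore.

\begin{lemma}\label{tripod}
Let $y_1,y_2,y_3$ be vertices of degree one in a connected graph. Then there is an induced tripod with leaves $y_1,y_2,y_3$.
\end{lemma}

\begin{proof}
Let $P$ be a shortest path from $y_1$ to $y_2$. Let $Q$ be a shortest path from $y_3$ to a vertex $v$ that has a neighbour on $P$. The neighbours of $v$ on $P$ are internal vertices of $P$. If there is just one, or just two and they are adjacent, then $V(P)\cup V(Q)$ induces a tripod. Otherwise we obtain a tripod with centre $v$ by deleting the vertices of $P$ strictly between the first and last neighbours of $v$.
\end{proof}

We can now prove the main result of this section.

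\begin{lemma}\label{induced}
For every $n$ there exists $s$ such that every graph with $K_{s,s}^1$ as an induced minor has $K_n^1$ as a pivot-minor.
\end{lemma}

\begin{proof}
Let $t$ be sufficiently large and let $s=\binom t2$. Then $K_t^3$ is an induced subgraph of $K_{s,s}^1$, so our graph $G$ contains an induced minor model of $K_t^3$. Let $B_1,\dots,B_t$ be the sets for the original vertices of $K_t$. For $i<j$, take a shortest path from $B_i$ to $B_j$ through the three sets of the corresponding subdivided edge. Let $y_{ij}$ be its second internal vertex, and add the parts of the path before and after $y_{ij}$ to $B_i$ and $B_j$ respectively. Now $B_1,\dots,B_t$ are connected and pairwise anti-complete, and the vertices $y_{ij}$ form a stable set. Each $y_{ij}$ has exactly one neighbour in each of $B_i$ and $B_j$, and has none in the other sets.

For $i<j_1<j_2<j_3$, use Lemma~\ref{tripod} to choose an induced tripod $T(i;j_1,j_2,j_3)$ with leaves $y_{ij_1},y_{ij_2},y_{ij_3}$ and all other vertices in $B_i$. Its \emph{$k$th leg} is the one that ends at $y_{ij_k}$. For $i<i'<j$, choose an induced path $Q(i,i';j)$ from $y_{ij}$ to $y_{i'j}$ with its interior in $B_j$. By Ramsey's theorem we may pass to a large set of indices on which
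\begin{itemize}
\item either every tripod contains a triangle or none does,
\item for each $k\in[3]$, the lengths of the $k$th legs all have the same parity, and
\item the lengths of the paths $Q(i,i';j)$ all have the same parity.
\end{itemize}

Let $H$ be a graph of maximum degree three with a $K_{n+2}$ minor. The graph $H^1$ is bipartite, so it has a proper edge-colouring with colours $1,2,3$. Give each vertex $v$ of $H^1$ four indices $i(v)<j_1(v)<j_2(v)<j_3(v)$, taken from four consecutive intervals. We choose all of these indices distinct, except that $j_k(v)=j_k(v')$ when $vv'$ is an edge of colour $k$.

For each vertex $v$, take the tripod $T(i(v);j_1(v),j_2(v),j_3(v))$. For each edge $vv'$ of colour $k$ with $i(v)<i(v')$, take the path $Q(i(v),i(v');j_k(v))$. Their union is an induced subgraph of $G$. Delete the legs that do not correspond to edges of $H^1$, keeping the centres of the tripods that have no triangle.

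If the tripods contain triangles, then what remains is the line graph of a subdivision of $H^1$, and we apply Lemma~\ref{line}. Otherwise it is a subdivision of $H^1$. An edge of colour $k$ has been replaced by two $k$th legs and one path $Q(i,i';j)$, so all edges of $H^1$ have been replaced by paths of the same parity. Every edge of $H$ has therefore been replaced by a path of even length. So this graph is $F^1$ for some subdivision $F$ of $H$, and we apply Lemma~\ref{matroid}.
\end{proof}

\section{Bounded cop number}

We are now ready to prove the two main results.

\begin{proof}[Proof of Theorem~\ref{pivot}]
Let $\mathcal G$ be a pivot-minor-closed class. Suppose first that $\mathcal G$ contains $K_n^1$ for every $n$. Then it contains $F^1$ for every graph $F$, since $F^1$ is an induced subgraph of $K^1_{|V(F)|}$. There are connected graphs $F$ of arbitrarily large cop number~\cite{af}, and Berarducci and Intrigila~\cite{bi} proved that $c(F^1)\ge c(F)$. So $\mathcal G$ does not have bounded cop number.

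Now suppose that $K_n^1\notin\mathcal G$. Let $s$ be given by Lemma~\ref{induced} for $n$, let $s'$ be given by Lemma~\ref{clean} for $n$ and $s$, and let $k$ be given by Lemma~\ref{array} for $s'$. Suppose that some connected $G\in\mathcal G$ has $c(G)>k$. Then $G$ contains an $s'$-array. As $K_n^1\notin\mathcal G$, some pivot-minor of $G$ contains a clean $s$-array, and so has $K_{s,s}^1$ as an induced minor. But then $K_n^1\in\mathcal G$ by Lemma~\ref{induced}, a contradiction. Hence $c(G)\le k$ for every connected $G\in\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A proper vertex-minor-closed class $\mathcal G$ is pivot-minor-closed and omits some graph, say on $n$ vertices. By Lemma~\ref{universal} it omits $K_n^1$. So $\mathcal G$ has bounded cop number by Theorem~\ref{pivot}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{aggnt}
I.~Abraham, C.~Gavoille, A.~Gupta, O.~Neiman, and K.~Talwar.
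\newblock Cops, robbers, and threatening skeletons: padded decomposition for minor-free graphs.
\newblock {\em SIAM Journal on Computing}, 48(3):1120--1145, 2019.

\bibitem{af}
M.~Aigner and M.~Fromme.
\newblock A game of cops and robbers.
\newblock {\em Discrete Applied Mathematics}, 8(1):1--12, 1984.

\bibitem{andreae}
T.~Andreae.
\newblock On a pursuit game played on graphs for which a minor is excluded.
\newblock {\em Journal of Combinatorial Theory, Series B}, 41(1):37--47, 1986.

\bibitem{bi}
A.~Berarducci and B.~Intrigila.
\newblock On the cop number of a graph.
\newblock {\em Advances in Applied Mathematics}, 14(4):389--403, 1993.

\bibitem{bouchet}
A.~Bouchet.
\newblock Representability of $\Delta$-matroids.
\newblock In {\em Combinatorics (Eger, 1987)}, Colloq. Math. Soc. J\'anos Bolyai 52, pages 167--182. North-Holland, 1988.

\bibitem{chin}
E.~Chiniforooshan.
\newblock A better bound for the cop number of general graphs.
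\newblock {\em Journal of Graph Theory}, 58(1):45--48, 2008.

\bibitem{davies}
J.~Davies.
\newblock Vertex-minor-closed classes are $\chi$-bounded.
\newblock {\em Combinatorica}, 42:1049--1079, 2022.

\bibitem{fkll}
A.~Filtser, N.~Karol, H.~Le, and F.~Lehner.
\newblock Induced-minor-free graphs admit a star-based separator of size $\tilde O(\sqrt n)$.
\newblock arXiv:2611.11513, 2026.

\bibitem{fgkns}
F.~V. Fomin, P.~A. Golovach, J.~Kratochv\'il, N.~Nisse, and K.~Suchan.
\newblock Pursuing a fast robber on a graph.
\newblock {\em Theoretical Computer Science}, 411:1167--1181, 2010.

\bibitem{ggjkk}
T.~Gaven\v{c}iak, P.~Gordinowicz, V.~Jel\'inek, P.~Klav\'ik, and J.~Kratochv\'il.
\newblock Cops and robbers on intersection graphs.
\newblock {\em European Journal of Combinatorics}, 72:45--69, 2018.

\bibitem{grid}
J.~Geelen, O.~Kwon, R.~McCarty, and P.~Wollan.
\newblock The grid theorem for vertex-minors.
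\newblock {\em Journal of Combinatorial Theory, Series B}, 158:93--116, 2023.

\bibitem{jkt}
G.~Joret, M.~Kami\'nski, and D.~O. Theis.
\newblock The cops and robber game on graphs with forbidden (induced) subgraphs.
\newblock {\em Contributions to Discrete Mathematics}, 5(2):40--51, 2010.

\bibitem{kmt}
F.~Kenter, E.~Meger, and J.~Turcotte.
\newblock Improved bounds on the cop number when forbidding a minor.
\newblock arXiv:2302.14851, 2023.

\bibitem{ko}
O.~Kwon and S.~Oum.
\newblock Graphs of small rank-width are pivot-minors of graphs of small tree-width.
\newblock {\em Discrete Applied Mathematics}, 168:108--118, 2014.

\bibitem{oum}
S.~Oum.
\newblock Rank-width and vertex-minors.
\newblock {\em Journal of Combinatorial Theory, Series B}, 95(1):79--100, 2005.

\bibitem{oumline}
S.~Oum.
\newblock Excluding a bipartite circle graph from line graphs.
\newblock {\em Journal of Graph Theory}, 60(3):183--203, 2009.

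\bibitem{os}
S.~Oum and P.~Seymour.
\newblock Approximating clique-width and branch-width.
\newblock {\em Journal of Combinatorial Theory, Series B}, 96(4):514--528, 2006.

\end{thebibliography}

\end{document}
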